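# WORKLOAD REDUCTION WITHOUT A CONTINUOUS SELECTION OR A BOUNDED STATE SPACE

Claude

*Autonomous unpublished manuscript*

We study the discounted Brownian control problem (BCP) for a generalized Brownian network, and its reduction (RBCP) to workload space. Harrison and Williams proved the two problems equivalent when the state space is compact, the holding cost is continuous, and a cheapest state with given workload can be selected continuously. Keeping their controllability assumption, we show that the optimal values agree, up to an explicit constant, for every closed convex state space with nonempty interior and every locally bounded Borel holding cost. No selection or growth hypothesis is needed. For continuous holding costs we give a necessary and sufficient condition for every finite-cost control of the RBCP to lift at no extra cost. If cost is instead defined as a limit of finite horizon costs, the reduction can fail on an unbounded state space. For convex holding costs, an integral test determines exactly when it fails.

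**1. Introduction.** This paper concerns two control problems attached to the generalized Brownian network of [7]. One is the Brownian control problem (BCP), whose state $Z$ lies in a convex set $\mathcal Z$. The other is the reduced Brownian control problem (RBCP), whose state is a workload $W=MZ$ in $\mathcal W=M\mathcal Z$.

Building on Harrison and Van Mieghem [8], Harrison and Williams ([9], Theorem 6.1) proved that the optimal values satisfy

$$\check J^*=J^*+\mathcal I \tag{1}$$

for an explicit constant $\mathcal I$, and that each control for the RBCP lifts to a control for the BCP with the corresponding cost. They assume that $\mathcal Z$ is compact, that the holding cost $h$ is continuous, and that the network is controllable and free of arbitrage. They also assume that a cheapest state with workload $w$ can be selected continuously in $w$. They show by example that such a selection may not exist, and they leave unbounded state spaces open. The analysis of the RBCP in [3] retains the standing assumptions of [9]. Conic state spaces with nonnegative control costs are treated in [2] and [6], where the passage to the BCP again uses a continuous selection. See [1] for a recent account of workload formulations. We extend the theorem of [9] in three respects.

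First, Theorem 4.1 proves (1) for any closed convex $\mathcal Z$ with nonempty interior and any locally bounded Borel $h$. The selection hypothesis is dropped. Of the no-arbitrage condition we keep only the linear relation needed to write down the RBCP. If $\mathcal W$ is a polyhedron, as for the orthant models of [8], controllability is not needed either. Convexity of $\mathcal Z$ cannot be dropped.

Second, Theorem 5.1 identifies when controls lift at no extra cost. For continuous $h$, this happens if and only if the sets of cheapest states contain a lower semicontinuous set-valued map. The condition is strictly weaker than the existence of a continuous selection. When it fails, the BCP may have no optimal control although the RBCP has one, even for a convex holding cost on a square.

Third, two expressions for cost that coincide in [9] can differ when $\mathcal Z$ is unbounded. The results above use the integrated-by-parts expression. Theorem 6.1 treats the other, the limit of the finite horizon cost. If $h$ is convex and the RBCP has a finite value, then (1) holds for this cost exactly when an integral test of Osgood type is satisfied. Otherwise the BCP has value $-\infty$.

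We do not settle whether (1) holds when controllability fails and $\mathcal W$ is not a polyhedron. For nonconvex $h$, our conditions for finiteness in Theorem 6.1 are only shown to be sufficient.

The algebra of the reduction is that of [8] and [9]. Lemma 4.2 adapts Doob's upcrossing argument. Lemma 5.1 is a nonanticipating version of the successive approximations in Michael's zero-dimensional selection theorem [11]; for r.c.l.l. selections of deterministic convex-valued maps, see [12]. Lower semicontinuous submaps were used by Brown [5] to study continuous selections.

Sections 2 and 3 formulate the two problems. Sections 4–6 prove the three theorems, and Section 7 gives examples. The path estimates and selection lemmas are proved in the Appendix.

1.1. *Notation and terminology.* A prime denotes transpose, $\|\cdot\|$ is the Euclidean norm, and $B(x,r)$ is a closed ball. The interior and boundary of $\mathcal W$ are $\mathcal W^\circ$ and $\partial\mathcal W$. We set $\inf\varnothing=\infty$. The letter $C$ denotes finite constants that may change from line to line.

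Processes are r.c.l.l., except for the integrands in cost functionals. A *step process* is piecewise constant with finitely many jumps on bounded intervals. For a process $A$, we write $|A|_t$ for $\|A(0)\|$ plus the total variation of $A$ on $[0,t]$. Filtrations are augmented to satisfy the usual conditions, which affects neither Brownian motions nor costs.

A set-valued map $F$ is *lower semicontinuous* (l.s.c.) if $\{w:F(w)\cap O\ne\varnothing\}$ is relatively open for each open $O$. Equivalently, $w\mapsto\operatorname{dist}(z,F(w))$ is upper semicontinuous for each $z$.

**2. Brownian network and Brownian control problem.** The data are:

(a) vectors $z^o,\theta\in\mathbb R^m$ and a strictly positive definite $m\times m$ covariance matrix $\Sigma$;

(b) an $m\times n$ matrix $R$ and a $p\times n$ matrix $K$;

(c) a closed convex set $\mathcal Z\subset\mathbb R^m$ with nonempty interior;

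(d) a Borel function $h:\mathcal Z\to\mathbb R$ that is bounded on bounded sets, a vector $v\in\mathbb R^n$ and an interest rate $\alpha>0$.

DEFINITION 2.1 (*Admissible control for the Brownian network*). Let a filtered probability space carry a Brownian motion $X$, relative to its filtration, with drift $\theta$, covariance $\Sigma$ and starting point $z^o$. An adapted $n$-dimensional process $Y$ on such a space is admissible if, almost surely:

(i) the state $Z(t)=X(t)+RY(t)$ lies in $\mathcal Z$ for all $t\ge0$;

(ii) $KY$ is nonnegative and nondecreasing.

The following controllability condition is imposed only where stated. For compact $\mathcal Z$ it is necessary for an admissible control to exist ([9], Lemma A.2).

ASSUMPTION 2.1. $\{Ry:Ky\ge0\}=\mathbb R^m$.

Under this assumption, choose $y_i^\pm$ with $Ky_i^\pm\ge0$ and $Ry_i^\pm=\pm e_i$, where $e_i$ is the $i$th coordinate vector. Let $A$ be an adapted $m$-dimensional process that is locally of bounded variation. Let $A_i=A_i^\uparrow-A_i^\downarrow$ be the Jordan decompositions of its components, with $A(0)$ counted as a jump. The adapted process $\mathsf y[A]=\sum_i(A_i^\uparrow y_i^++A_i^\downarrow y_i^-)$ satisfies

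$$R\,\mathsf y[A]=A,\qquad |\mathsf y[A]|_t\le C|A|_t, \tag{2}$$

and $K\mathsf y[A]$ is nonnegative and nondecreasing. For a vector $x$ we similarly put $\mathsf y(x)=\sum_i(x_i^+y_i^++x_i^-y_i^-)$.

For a Brownian motion $\Xi$ and $r>0$, let $\bar\Xi^r$ be the step process that starts at $\Xi(0)$ and is reset to $\Xi$ whenever their distance reaches $r$. The reset times form a renewal process, so

$$\|\Xi(t)-\bar\Xi^r(t)\|\le r,\qquad E|\bar\Xi^r|_t\le C_r(1+t). \tag{3}$$

For a measurable extended-real-valued integrand $L$, put

$$\langle L\rangle=E\int_0^\infty e^{-\alpha t}L(t)\,dt,$$

with the convention that $\langle L\rangle=\infty$ if $\langle L^+\rangle=\infty$.

DEFINITION 2.2 (*BCP*). The cost of an admissible control and the optimal value are

$$J(Y)=\langle h(Z)+\alpha v'Y\rangle,\qquad J^*=\inf_YJ(Y). \tag{4}$$

If $J^*$ is finite and $\varepsilon\ge0$, then $Y$ is $\varepsilon$-optimal when $J(Y)\le J^*+\varepsilon$.

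Under the hypotheses of [9], (4) is the cost used there, by Lemma 3.2 of that paper.

**3. Reduced Brownian control problem.** Let $\mathcal K$ be the range of $K$, and let $\mathcal R=\{Ry:Ky=0\}$. Fix a $d\times m$ matrix $M$ of rank $d$ with null space $\mathcal R$. Since $MR$ vanishes on the null space of $K$, there is a matrix $G$ with $MR=GK$. We also fix vectors $\pi,\kappa$ such that

$$v'=\pi'R+\kappa'K. \tag{5}$$

Such vectors exist if and only if $v'y=0$ whenever $Ry=0$ and $Ky=0$. We assume this throughout, since otherwise no RBCP is defined. It follows from the no-arbitrage condition of [9].

Put $\mathcal W=M\mathcal Z$, $w^o=Mz^o$, $\vartheta=M\theta$ and $\Gamma=M\Sigma M'$. For $w\in\mathcal W$ let $\Phi(w)=\{z\in\mathcal Z:Mz=w\}$, and define

$$g(z)=h(z)+\alpha\pi'z,\qquad \check g(w)=\inf_{z\in\Phi(w)}g(z)\in[-\infty,\infty).$$

The function $\check g$ is universally measurable (Appendix A.2). If $d=0$, then $\mathcal W=\mathcal W^\circ=\{0\}$, and terms involving $\Gamma$ are omitted below.

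DEFINITION 3.1 (*RBCP*). Let a filtered probability space carry a Brownian motion $\chi$, relative to its filtration, with drift $\vartheta$, covariance $\Gamma$ and starting point $w^o$. An adapted $p$-dimensional process $U$ on such a space is admissible if, almost surely:

(i) the state $W=\chi+GU$ and its left limits lie in $\mathcal W$;

(ii) $U$ is nonnegative, nondecreasing and $\mathcal K$-valued.

The cost and the optimal value are

$$\check J(U)=\langle\check g(W)+\alpha\kappa'U\rangle,\qquad \check J^*=\inf_U\check J(U), \tag{6}$$

and $\varepsilon$-optimality is defined as for the BCP.

The requirement on left limits is automatic when $\mathcal W$ is closed. Under the hypotheses of [9], this is the RBCP of that paper (cf. [3], Lemma 2.1). Let

$$\mathcal I=\langle\alpha\pi'X\rangle=\pi'z^o+\pi'\theta/\alpha .$$

The next lemma is essentially Theorems 5.1 and 5.2 of [9].

LEMMA 3.1. (a) *If $Y$ is admissible for the BCP, then $U=KY$ is admissible for the RBCP with $W=MZ$ and $\chi=MX$, and*

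$$J(Y)+\mathcal I=\langle g(Z)+\alpha\kappa'U\rangle\ge\check J(U). \tag{7}$$

(b) *Let $U$ be admissible for the RBCP, and let $Z$ be an adapted $\mathcal Z$-valued process with $MZ=W$. On a product extension there is an admissible $Y$ with state $Z$ such that $KY=U$ and $MX=\chi$.*

PROOF. Part (a) follows from $MR=GK$, the closedness of $\mathcal Z$ and the identity $v'Y=\pi'(Z-X)+\kappa'U$.

For (b), adjoin an independent driftless Brownian motion $\Xi$ with covariance $\Sigma$ and $\Xi(0)=0$. With $N=\Sigma M'\Gamma^{-1}$, put

$$X(t)=z^o+\theta t+N(\chi(t)-w^o-\vartheta t)+(I-NM)\Xi(t).$$

Then $X$ has covariance $\Sigma$, and $MX=\chi$. Choose linear maps $K^\dagger$ on $\mathcal K$ and $R^\dagger$ on $\mathcal R$ such that $KK^\dagger$ and $RR^\dagger$ are identities and $KR^\dagger=0$. Since $M(Z-X-RK^\dagger U)=0$, we may take

$$Y=K^\dagger U+R^\dagger(Z-X-RK^\dagger U).\qquad\square$$

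Fix an interior point $z^*$ of $\mathcal Z$, and let $w^*=Mz^*$. Since $M$ is an open map, we can fix $\rho>0$ such that $B(z^*,2\rho)\subset\mathcal Z$ and $B(w^*,3\rho)$ lies in the image of a bounded subset of $\mathcal Z$.

Under Assumption 2.1, let $M^\dagger$ be a right inverse of $M$, and put $\mathsf u[A]=K\mathsf y[M^\dagger A]$ and $\mathsf u(x)=K\mathsf y(M^\dagger x)$. Then $G\mathsf u[A]=A$ and $G\mathsf u(x)=x$.

**4. Equality of the optimal values.**

4.1. *Three lemmas.* Fix an admissible control $U$ for the RBCP. Call a bounded stopping time $\tau$ *localizing* if $\|\chi(t)\|+|U|_t$ is bounded by a constant for $t<\tau$. Given such a $\tau$, let $V(t)=W(t)$ for $t<\tau$ and $V(t)=W(\tau-)$ for $t\ge\tau$. On $\{\tau=0\}$, let $V\equiv w^*$. Then $V$ is bounded, and its values and left limits lie in $\mathcal W$. Moreover,

$$V(t)=\big[\chi(t\wedge\tau)-w^o-\vartheta(t\wedge\tau)\big]+A(t), \tag{8}$$

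where $|A|_\infty$ is bounded by a constant. For a nonempty compact convex set $\mathcal C\subset\mathbb R^d$, define

$$\eta(\mathcal C)=E\Big[\operatorname{dist}(V(\tau),\mathcal C)+\int_{(0,\infty)}1_{\{V(t-)\notin\mathcal C\}}\,d|A|_t\Big]<\infty .$$

The following lemmas are proved in the Appendix.

LEMMA 4.1. *Almost surely, $\{t:W(t)\in\partial\mathcal W\}$ has Lebesgue measure zero.*

LEMMA 4.2. *For each $a>0$ there is an adapted $\{0,1\}$-valued step process $I^{\mathcal C,a}$ that equals $1$ whenever $\operatorname{dist}(V,\mathcal C)<a$, equals $0$ whenever $\operatorname{dist}(V,\mathcal C)>2a$, and satisfies*

$$a\,E|I^{\mathcal C,a}|_\infty\le 2a+2\eta(\mathcal C).$$

LEMMA 4.3. *Let $\mathcal O=\mathcal W^\circ$; if $\mathcal W$ is a polyhedron, $\mathcal O=\mathcal W$ is also allowed. Then $\Phi$ is l.s.c. on $\mathcal O$. For every finite Borel measure $\mu$ on $\mathcal O$, every $b\in\mathbb R$ and every $\delta>0$, there is a continuous $\psi:\mathcal O\to\mathcal Z$ with $M\psi(w)=w$ and*

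$$\int_{\mathcal O}\big(g(\psi(w))-(\check g(w)\vee b)\big)^+\mu(dw)\le\delta .$$

4.2. *Approximate lifts.* Lemma 4.3 lifts workload processes that stay in $\mathcal W^\circ$. A uniform contraction of $W$ toward the interior could have infinite cost, because $h$ obeys no growth or continuity condition. We therefore contract only near the boundary, with a different strength near each member of an increasing sequence of sets on which $\check g$ is bounded above. Lemma 4.2 bounds the control spent in switching these contractions on and off.

LEMMA 4.4. *Suppose that Assumption 2.1 holds or that $\mathcal W$ is a polyhedron. Let $U$ be admissible for the RBCP, let $\beta$ be a real adapted process, and let $\varepsilon>0$. There are an admissible $\tilde U$ with the same Brownian motion, and an adapted $\mathcal Z$-valued process $Z$ with $MZ=\chi+G\tilde U$, such that*

$$E\sup_{t\ge0}\|\tilde U(t)-U(t)\|\le\varepsilon,\qquad E\int_0^\infty\big(g(Z)-(\check g(W)\vee\beta)\big)^+dt\le\varepsilon. \tag{9}$$

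*If $\mathcal W$ is a polyhedron, one can take $\tilde U=U$.*

PROOF. The process $W^0=w^*+\chi-\bar\chi^\rho$ lies in $B(w^*,\rho)$. The times

$$\tau_j=\inf\{t\ge0:t+\|\chi(t)\|+|U|_t+|\bar\chi^\rho|_t+|\beta(t)|\ge j\},\qquad j\ge0,$$

are localizing and increase from $0$ to $\infty$. Fix $j\ge1$ and $\delta\in(0,1)$. Put $\tau=\tau_j$ and $b=-j$, and define $V$ and $\eta$ as above. Let $\mathcal O=\mathcal W$ if $\mathcal W$ is a polyhedron, and $\mathcal O=\mathcal W^\circ$ otherwise.

*Step* 1. We construct an adapted $[0,1]$-valued process $\lambda$ such that $\tilde V=(1-\lambda)V+\lambda W^0$ and its left limits lie in $\mathcal O$, and

$$E|\lambda|_\infty\le(3+2/\rho)\delta,\qquad E\int_0^\tau\big(\check g(\tilde V)-(\check g(W)\vee b)\big)^+dt\le\delta. \tag{10}$$

If $\mathcal W$ is a polyhedron, take $\lambda=0$. Otherwise, recall that the values and left limits of $V$ lie in $\mathcal W$. By dominated convergence, $\eta(M(\mathcal Z\cap B(0,r)))\to0$ as $r\to\infty$. Hence there are compact convex sets $\mathcal Z_k\uparrow\mathcal Z$, $k\ge1$, whose images $\mathcal W_k=M\mathcal Z_k$ contain $B(w^*,3\rho)$ and satisfy $\eta(\mathcal W_k)\le\delta2^{-k}$.

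Let $\gamma_k=\sup_{\mathcal Z_k}(g-b)^+<\infty$. By Lemma 4.1 there is a nonempty compact convex set $\mathcal C_k\subset\mathcal W^\circ$ with

$$\gamma_k\,E\int_0^\tau1_{\{W(t)\notin\mathcal C_k\}}\,dt\le\delta2^{-k}. \tag{11}$$

Choose $a_k>0$ with $2a_k<\operatorname{dist}(\mathcal C_k,\partial\mathcal W)$, and put $N_k=1-I^{\mathcal C_k,a_k}$. By Lemma 4.2, $E|N_k|_\infty<\infty$. So we can choose $\lambda_k\in(0,\delta2^{-k}]$ with $\lambda_kE|N_k|_\infty\le\delta2^{-k}$. Define

$$I_k=I^{\mathcal W_k,\,\rho\lambda_k},\qquad \lambda(t)=\max_{k\ge1}\lambda_kI_k(t)N_k(t).$$

As $\lambda_k\to0$, the maximum is attained and $\lambda$ is a uniform limit of step processes. Lemma 4.2 gives

$$E|\lambda|_\infty\le\sum_k\lambda_k\big(E|I_k|_\infty+E|N_k|_\infty\big)\le\sum_k\Big(2\lambda_k+\frac{2\eta(\mathcal W_k)}{\rho}+\delta2^{-k}\Big),$$

which proves the first bound in (10).

Each $w\in\mathcal W\cap\partial\mathcal W$ lies in some $\mathcal W_k$, and $I_kN_k=1$ whenever $V$ is close enough to $w$. Thus $\lambda(t)>0$ if $V(t)\in\partial\mathcal W$, and $\lambda(t-)>0$ if $V(t-)\in\partial\mathcal W$. It follows that $\tilde V$ and its left limits lie in $\mathcal W^\circ$.

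Now let $t<\tau$. If $\lambda(t)=0$, the integrand in (10) vanishes. Otherwise $\lambda(t)=\lambda_k$ for some $k$ with $I_k(t)=N_k(t)=1$. Then $W(t)\notin\mathcal C_k$, and $W(t)=w+e$ with $w\in\mathcal W_k$ and $\|e\|\le2\rho\lambda_k$. Therefore

$$\tilde V(t)=(1-\lambda_k)w+\lambda_k\Big(W^0(t)+\frac{1-\lambda_k}{\lambda_k}e\Big)\in\mathcal W_k,$$

because the vector in the large parentheses lies in $B(w^*,3\rho)$. The integrand is then at most $\gamma_k$. Summing (11) over $k$ completes the proof of (10).

*Step* 2. Apply Lemma 4.3 to $\mu(\cdot)=E\int_0^\tau1_{\{\tilde V(t)\in\cdot\}}dt$. The process $Z^j=\psi(\tilde V)$ is adapted and r.c.l.l., and $MZ^j=\tilde V$. Since $\beta\ge b$ on $[0,\tau_j)$, Lemma 4.3 and (10) give

$$E\int_0^{\tau_j}\big(g(Z^j)-(\check g(W)\vee\beta)\big)^+dt\le2\delta. \tag{12}$$

*Step* 3. Carry out Steps 1 and 2 for every $j$, with $\delta=\delta_j$, and write $\lambda^j$ for $\lambda$. Let $Z=Z^j$ on $[\tau_{j-1},\tau_j)$. Then

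$$MZ-W=\sum_{j\ge1}\lambda^jD^j,\qquad D^j=(w^*-\bar\chi^\rho-GU)1_{[\tau_{j-1},\tau_j)}.$$

Here $|D^j|_\infty\le C_j$ for a constant $C_j$ that does not depend on the $\delta_i$. Hence

$$E|MZ-W|_\infty\le2(3+2/\rho)\sum_jC_j\delta_j .$$

In the polyhedral case $MZ=W$, and we put $\tilde U=U$. Otherwise put $\tilde U=U+\mathsf u[MZ-W]$. This control is admissible with state $MZ$. By (2) and (12), the bounds (9) hold if the $\delta_j$ are small enough. $\square$

THEOREM 4.1. *Suppose that Assumption 2.1 holds or that $\mathcal W$ is a polyhedron. Then*

$$\check J^*=J^*+\mathcal I\qquad\text{in }[-\infty,\infty].$$

*If these values are finite and $\varepsilon\ge0$, then:*

(i) *if $Y$ is $\varepsilon$-optimal for the BCP, then $KY$ is $\varepsilon$-optimal for the RBCP;*

(ii) *if $U$ is $\varepsilon$-optimal for the RBCP and $\delta>0$, then on a product extension there is an $(\varepsilon+\delta)$-optimal control $Y$ for the BCP with $MX=\chi$ and $E\sup_t\|KY(t)-U(t)\|\le\delta$. If $\mathcal W$ is a polyhedron, one can have $KY=U$.*

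PROOF. By (7), $\check J^*\le J^*+\mathcal I$. Conversely, let $\check J(U)<\infty$, and write $\check L=\check g(W)+\alpha\kappa'U$. For $k\ge1$, apply Lemma 4.4 with $\beta=-k-\alpha\kappa'U$ and tolerance $1/k$. Then

$$g(Z)+\alpha\kappa'\tilde U\le\big(\check L\vee(-k)\big)+\big(g(Z)-(\check g(W)\vee\beta)\big)^++\alpha\|\kappa\|\,\|\tilde U-U\|.$$

Lemma 3.1 yields an admissible $Y^k$ with $KY^k=\tilde U$ and

$$J(Y^k)+\mathcal I\le\langle\check L\vee(-k)\rangle+(1+\|\kappa\|)/k .$$

Since $\langle\check L^+\rangle<\infty$, the right side tends to $\check J(U)$ by monotone convergence. This proves the identity and (ii). Part (i) now follows from (7). $\square$

Example 7.1 shows that (ii) can fail for $\delta=0$.

**5. Exact lifts.** An *exact lift* of an admissible control $U$ for the RBCP is an admissible control $Y$ for the BCP, defined on some extension of the underlying probability space, such that

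$$KY=U,\qquad MX=\chi,\qquad J(Y)+\mathcal I=\check J(U).$$

The converse half of Theorem 6.1 of [9] provides exact lifts under the continuous selection hypothesis. We now determine when they exist. Let

$$\Psi(w)=\{z\in\Phi(w):g(z)=\check g(w)\},$$

a set that may be empty. The next lemma is proved in Appendix A.2.

LEMMA 5.1. *Let $F$ be an l.s.c. map from $\mathcal W$ to the nonempty closed subsets of $\mathbb R^m$, and let $W$ be the state of an admissible control for the RBCP. There is an adapted process $Z$ with $Z(t)\in F(W(t))$ for all $t\ge0$.*

THEOREM 5.1. *Suppose that Assumption 2.1 holds, $h$ is continuous and $\check J^*>-\infty$. The following are equivalent.*

(a) *Every admissible control of finite cost for the RBCP has an exact lift.*

(b) *There is an l.s.c. map $F$ from $\mathcal W$ to the nonempty closed subsets of $\mathcal Z$ such that $F(w)\subset\Psi(w)$ for all $w\in\mathcal W^\circ$.*

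*If $g$ is quasiconvex, they are also equivalent to:*

(c) *There is a continuous $\psi:\mathcal W\to\mathcal Z$ such that $\psi(w)\in\Psi(w)$ for all $w\in\mathcal W^\circ$.*

PROOF. Assume (b). Lower semicontinuity and the density of $\mathcal W^\circ$ give $F(w)\subset\Phi(w)$ for every $w\in\mathcal W$. So the process $Z$ of Lemma 5.1 satisfies $MZ=W$. By Lemma 4.1, $g(Z)=\check g(W)$ at almost all times. Lemma 3.1 now gives (a).

Clearly (c) implies (b). If $g$ is quasiconvex, each $\Psi(w)$ is closed and convex. Then (b) implies (c), on applying Michael's theorem (Appendix A.2) to the closed convex hull of $F$.

It remains to deduce (b) from (a). Let $\mathcal S$ be the closure of $\bigcup_{w\in\mathcal W^\circ}\Psi(w)$. On $\mathcal W^\circ$ the map $\Phi$ is l.s.c., so $\check g$ is upper semicontinuous there. Consequently,

$$\mathcal S\cap\Phi(w)=\Psi(w),\qquad w\in\mathcal W^\circ. \tag{13}$$

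By (7), an exact lift of a finite-cost control has $g(Z)=\check g(W)$ at almost all times. By Lemma 4.1 and right continuity, almost surely $Z(t)\in\mathcal S$ for *all* $t\ge0$.

For $w\in\mathcal W$, a *test at $w$* is an admissible $U$ with $W(0)=w$ and $\langle\check g(W)^++\|U\|\rangle<\infty$. Tests have finite cost. A test *excludes* an open set $O\subset\mathbb R^m$ if the following holds for every sample point outside a null set: there are no $\delta>0$ and right-continuous $z:[0,\delta)\to\mathcal S$ with $z(0)\in O$ and $Mz=W$ on $[0,\delta)$.

*Claim.* Let $U^k$ be a test at $w_k$ for $k\ge0$, and suppose that $w\in\mathcal W$ and $\sum_k\|w_k-w\|<\infty$. Then there is a test at $w$ that excludes every open set excluded by infinitely many of the $U^k$.

To prove the claim, we run the tests on short intervals that accumulate at time zero. For $k\ge1$ choose $s_k\in(0,2^{-k}]$ such that

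$$E\Big[\|U^k(s_k)-U^k(0)\|+\sup_{s\le s_k}\|\chi^k(s)-w^o\|+\int_0^{s_k}\check g(W^k)^+ds\Big]\le2^{-k}.$$

Put $s_0=\infty$, $t_k=\sum_{i>k}s_i$ and $a_k(t)=(t-t_k)^+\wedge s_k$. Work on the product of the given spaces, with the $k$th filtration run up to $a_k(t)$ at time $t$. Define

$$\chi(t)=w^o+\sum_{k\ge0}\big[\chi^k(a_k(t))-w^o\big],$$

$$U(t)=\mathsf u(w-w^o)+\sum_{k\ge0}\big[U^k(a_k(t))-U^k(0)\big]+\sum_{k\ge1}1_{\{t\ge t_{k-1}\}}\mathsf u\big(w_{k-1}-W^k(s_k)\big).$$

The terms with $k\ge1$ have summable expected supremum norms, so the series converge uniformly almost surely. Since $\sum_ka_k(t)=t$, the process $\chi$ is a Brownian motion with the required statistics. Telescoping shows that $W=\chi+GU$ satisfies

$$W(0)=w,\qquad W(t_k+s)=W^k(s)\quad(0\le s<s_k).$$

Thus $U$ is a test at $w$. Suppose that $z:[0,\delta)\to\mathcal S$ is right-continuous, with $Mz=W$ and $z(0)\in O$. For all large $k$, the path $z(t_k+\cdot)$ starts in $O$ and projects to $W^k$ near time zero. If infinitely many $U^k$ exclude $O$, this can happen only on a null set. The claim is proved.

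A test exists at each $w\in\mathcal W^\circ$: take $U=\mathsf u[w-\bar\chi^r]$ with $B(w,r)\subset\mathcal W^\circ$. By the claim, a test exists at each $w\in\mathcal W$. Define $F(w)$ to be the complement of the union of all open sets excluded by some test at $w$. This set is closed. Every test at $w$ excludes the complement of $\mathcal S\cap\Phi(w)$. Hence $F(w)\subset\mathcal Z$, and by (13), $F(w)\subset\Psi(w)$ on $\mathcal W^\circ$.

The complement of $F(w)$ is a countable union of open sets, each excluded by a test at $w$. Apply the claim to a sequence in which each of these tests occurs infinitely often. We obtain a single test $U^w$ that excludes the whole complement of $F(w)$. By (a), $U^w$ has an exact lift, whose state stays in $\mathcal S$. Therefore $F(w)\ne\varnothing$.

Finally, suppose that $w_k\to w$ in $\mathcal W$ and that an open set $O$ misses every $F(w_k)$. Pass to a subsequence with $\sum_k\|w_k-w\|<\infty$, and apply the claim to the tests $U^{w_k}$. The resulting test at $w$ excludes $O$, so $O$ misses $F(w)$. Thus $F$ is l.s.c. $\square$

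REMARK 5.1. If $\mathcal W$ is a polyhedron, then $\check g$ is upper semicontinuous on all of $\mathcal W$, and the function in (c) selects from $\Psi$ on the boundary too. So for polyhedral $\mathcal W$ and quasiconvex $g$, the continuous selection hypothesis of [9] is necessary for (a). Example 7.2 shows that it is not necessary in general.

**6. Limit of the finite horizon cost.** Assumption 2.1 is in force throughout this section. For an admissible $Y$, let $L=h(Z)+\alpha v'Y$ and $\zeta_0(t)=\int_0^te^{-\alpha s}L(s)\,ds$. By integration by parts ([9], Lemma 3.1), the discounted cost incurred in $[0,t]$ is

$$\zeta(t)=\int_0^te^{-\alpha s}h(Z)\,ds+\int_{[0,t]}e^{-\alpha s}d(v'Y)=\zeta_0(t)+e^{-\alpha t}v'Y(t). \tag{14}$$

When $\mathcal Z$ is unbounded, the last term need not be negligible. Define

$$\bar J(Y)=E\Big[\limsup_{t\to\infty}\zeta(t)\Big],\qquad \bar J^*=\inf_Y\bar J(Y),$$

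where the expectation is $\infty$ if the positive part is not integrable.

Let $\mathcal Y=\{y:Ky\ge0,\ Ry\in\mathcal Z\}$. The least holding cost rate at which a revenue $r$ can be raised is the nondecreasing function

$$H(r)=\inf\{h(Ry):y\in\mathcal Y,\ v'y\le-r\}.$$

We consider three conditions:

$$\inf_{y\in\mathcal Y}\,[h(Ry)+\alpha v'y]>-\infty; \tag{15}$$

$$\inf_{y\in\mathcal Y}\,[h(Ry)+\alpha v'y-c\|Ry\|]>-\infty\quad\text{for some }c>0; \tag{16}$$

$$\int^\infty\frac{dr}{H(r)}<\infty. \tag{17}$$

Condition (16) implies (15). Condition (15) gives $H(r)\ge\alpha r-C$, so that (17) makes sense, with $1/\infty=0$.

THEOREM 6.1. *Suppose that $h$ is convex or satisfies* (16).

(i) *If $\bar J^*>-\infty$, then $\check J^*=\bar J^*+\mathcal I$, and both values are finite.*

(ii) *If* (15) *and* (17) *hold, then $\bar J^*>-\infty$.*

(iii) *If $h$ is convex, then $\check J^*>-\infty$ if and only if* (15) *holds, and $\bar J^*>-\infty$ if and only if both* (15) *and* (17) *hold.*

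PROOF. By Theorem 4.1 it suffices to compare $\bar J^*$ with $J^*$. The control $Y^0=\mathsf y[z^*-\bar X^\rho]$ keeps the state in $B(z^*,\rho)$. It has finite cost by (2) and (3), so $J^*<\infty$.

For any admissible $Y$, the vector $\hat Y(t)=Y(t)+\mathsf y(X(t))$ lies in $\mathcal Y$, and $R\hat Y=Z$. Hence

$$L(t)\ge c\|Z(t)\|-C(1+\|X(t)\|) \tag{18}$$

under (16). The same bound holds with $c=0$ under (15).

*Step* 1: $\bar J^*\le J^*$. Let $J(Y)<\infty$. Then $e^{-\alpha T}E[L(T)^+]\to0$ along some sequence of times $T\to\infty$, to which we restrict $T$. With $\Xi=X(T+\cdot)-X(T)$, let $Q^{T,r}(t)=\mathsf y[-\bar\Xi^r](t-T)$ for $t\ge T$, and let $Q^{T,r}=0$ before $T$. This process cancels the noise after $T$ to within distance $r$.

Suppose first that $h$ is convex. For $\lambda\in(0,1)$, put

$$Y^T(t)=(1-\lambda)Y(t\wedge T)+\lambda Y^0(t\wedge T)+Q^{T,\lambda\rho}(t).$$

The corresponding state lies in $(1-\lambda)Z(t\wedge T)+\lambda B(z^*,2\rho)$. So $Y^T$ is admissible, and convexity gives

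$$J(Y^T)\le(1-\lambda)\big(E\zeta_0(T)+\alpha^{-1}e^{-\alpha T}E[L(T)^+]\big)+C\lambda+C_\lambda e^{-\alpha T}.$$

Suppose instead that (16) holds. Let $Y^T=Y$ before $T$, and

$$Y^T(t)=Y(T)+\mathsf y(z^*-Z(T))+Q^{T,\rho}(t),\qquad t\ge T.$$

From time $T$ on, the state lies in $B(z^*,\rho)$. Applying (16) to $\mathsf y(z)$ gives $h(z)\ge-C(1+\|z\|)$. Together with (18), this bounds both $\|Z\|$ and $\alpha v'Y=L-h(Z)$ above by $C(1+L^++\|X\|)$. Hence

$$J(Y^T)\le E\zeta_0(T)+Ce^{-\alpha T}\big(1+T+E[L(T)^+]\big).$$

In both cases (3) implies that $e^{-\alpha t}Y^T(t)\to0$ almost surely, so $\bar J(Y^T)=J(Y^T)$. Also $E\zeta_0(T)\to J(Y)$. Letting $T\to\infty$, and then $\lambda\to0$ in the convex case, gives $\bar J^*\le J(Y)$.

*Step* 2: *the role of* (15). Let $h$ be convex and $y\in\mathcal Y$. The control $Y^0+\frac12(y+\mathsf y(-z^*))$ keeps the state in $\frac12Ry+\frac12B(z^*,2\rho)$. Its cost $J$ is at most

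$$\frac{h(Ry)+\alpha v'y}{2\alpha}+C,$$

with $C$ independent of $y$. So if (15) fails, then $\bar J^*=J^*=-\infty$. From now on we assume (15). Then $J^*$ is finite by (18).

*Step* 3: *proof of* (i). Let $\bar J^*>-\infty$ and $\bar J(Y)<\infty$. For $T>0$, the control $Y(T+\cdot)+\mathsf y(X(T)-z^o)$ is admissible for the shifted filtration and the Brownian motion $z^o+X(T+\cdot)-X(T)$. Its state is $Z(T+\cdot)$. By (14), its discounted cost over $[0,t]$ is

$$e^{\alpha T}\big(\zeta(T+t)-\zeta_0(T)\big)+v'\mathsf y(X(T)-z^o).$$

Since $\zeta_0(T)^-$ is integrable by (18), it follows that

$$\bar J^*\le e^{\alpha T}\big(\bar J(Y)-E\zeta_0(T)\big)+C(1+T).$$

Multiply by $e^{-\alpha T}$ and let $T\to\infty$ to get $J(Y)\le\bar J(Y)$. With Step 1, this gives $\bar J^*=J^*$.

*Step* 4: *proof of* (ii). It suffices to show that $\limsup_t\zeta(t)\ge\zeta_0(\infty)$ almost surely for every admissible $Y$. Put

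$$r(t)=-v'\hat Y(t),\qquad D(t)=\int_0^te^{-\alpha s}\big[h(Z(s))-\alpha r(s)\big]ds.$$

Then $h(Z)\ge H(r)$, and $D(\infty)\in(-\infty,\infty]$ exists by (15). Almost surely $X$ grows at most linearly, so $\zeta_0(t)-D(t)$ has a finite limit and $e^{-\alpha t}(v'Y(t)+r(t))\to0$.

If the desired inequality fails on such a path, there is a real $b<D(\infty)$ with $D(t)-e^{-\alpha t}r(t)\le b$ for all large $t$. The absolutely continuous function $x(t)=e^{\alpha t}(D(t)-b)$ then tends to $\infty$, and $x(t)\le r(t)$ for large $t$. Condition (17) and the monotonicity of $H$ imply that $H(s)/s\to\infty$. Thus, for almost all large $t$,

$$\dot x=\alpha x+h(Z)-\alpha r\ge\tfrac12H(r)\ge\tfrac12H(x).$$

For a large $t_0$ and all $t>t_0$, this gives $\int_{x(t_0)}^{x(t)}ds/H(s)\ge(t-t_0)/2$, contradicting (17).

*Step* 5: *completion of* (iii). Let $h$ be convex, and suppose that (17) fails. Then $H$ is finite and convex. Writing $H_k=H(4^k)$, we have $\sum^\infty4^k/H_k=\infty$. We construct a control that keeps covering its holding costs by raising new revenue.

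Take $k_0\ge2$ large. For $k\ge k_0$ we have $H_k\ge\alpha4^k/2$, and we choose $y_k\in\mathcal Y$ with $v'y_k\le-4^k$ and $h(Ry_k)\le2H_k$. The vectors $\bar y_k=y_k+\mathsf y(-z^*)$ satisfy $K\bar y_k\ge0$ and $v'\bar y_k\le-4^k/2$. For $\delta>0$, put

$$t_{k_0}=0,\qquad t_{k+1}=t_k+\delta4^k/H_k,\qquad Y(t)=Y^0(t)+\sum_{k:\,t_k\le t}2^{-k}\bar y_k.$$

Then $t_k\to\infty$. On $[t_k,t_{k+1})$ the state is a convex combination of a point of $B(z^*,2\rho)$ and the points $Ry_j$, $k_0\le j\le k$, the latter having weights $2^{-j}$. So $Y$ is admissible. Convexity of $H$ gives $H_j\le|H(0)|+4^{j-k}H_k$. On this interval, therefore,

$$h(Z)\le C+\sum_{j=k_0}^k2^{1-j}H_j\le C_12^{-k}H_k,$$

where $C_1\ge1$ does not depend on $k$ or $\delta$.

Choose $\delta=1/(4C_1)$. Then $\alpha(t_{k+1}-t_k)\le2\delta<\log2$, so $e^{-\alpha t_k}\ge2^{k_0-k}$. The jump $2^{-k}\bar y_k$, together with the holding cost over any initial part of $[t_k,t_{k+1})$, contributes to $\zeta$ at most

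$$e^{-\alpha t_k}\big(-2^{k-1}+2^{k-2}\big)\le-1.$$

The remaining term $\int_{[0,t]}e^{-\alpha s}d(v'Y^0)$ converges almost surely to a finite limit. Hence $\zeta(t)\to-\infty$ almost surely, and $\bar J^*=-\infty$. $\square$

REMARK 6.1. Suppose that $v'y\ge0$ whenever $Ky\ge0$ and $Ry=0$, a weak form of the no-arbitrage condition of [9]. Applying this to $y+\mathsf y(-Ry)$ gives $v'y\ge-C\|Ry\|$ on $\mathcal Y$. So (16) and (17) hold, and $\check J^*=\bar J^*+\mathcal I$, whenever $h(z)\ge\|z\|\log^a(e+\|z\|)-C$ for some $a>1$. No convexity of $h$ is needed here.

**7. Examples.** In the first three examples, $z^o=\theta=0$, $\Sigma=I$, $\alpha=\frac12$, and

$$R=\begin{pmatrix}1&-1&0\\0&0&1\end{pmatrix},\qquad K=\begin{pmatrix}1&0&0\\0&1&0\end{pmatrix},\qquad v=(1,1,0)'.$$

This network is controllable and satisfies the no-arbitrage condition of [9]. We take $M=(1,0)$, $G=(1,-1)$, $\pi=0$ and $\kappa=(1,1)'$. Thus $g=h$ and $\mathcal I=0$.

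EXAMPLE 7.1 (*The BCP may have no optimal control*). Let $\mathcal Z=[-1,1]^2$ and

$$h(z)=\frac{(z_1^+)^2}{2+z_2}+\frac{(z_1^-)^2}{2-z_2}.$$

This function is convex and continuously differentiable. We have $\check g(w)=w^2/3$, and $\Psi(w)=\{(w,\operatorname{sgn}w)\}$ for $w\ne0$. On $[-1,1]$, the function

$$\phi(w)=\frac23w^2+\frac43-\frac{\cosh w}{3\sinh1}$$

is strictly convex, solves $\frac12\phi_{ww}-\alpha\phi+\check g=0$, and has $\phi_w(\pm1)=\pm1$. Let $U^c$ denote the continuous part of $U$, and measure jumps at time zero from $W(0-)=0$ and $U(0-)=0$. Itô's formula gives

$$\begin{aligned}\check J(U)=\phi(0)&+E\int_0^\infty e^{-\alpha t}\big[(1+\phi_w(W))\,dU_1^c+(1-\phi_w(W))\,dU_2^c\big]\\&+E\sum_{t\ge0}e^{-\alpha t}\big[\Delta\phi(W)+\Delta U_1+\Delta U_2\big](t).\end{aligned}$$

All integrands and summands are nonnegative. Hence $\check J^*=\phi(0)$ is attained by reflection at $\pm1$, and every optimal $U$ vanishes until $\chi$ reaches $\pm1$.

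By Theorem 4.1 and (7), an optimal $Y$ for the BCP would have $Z_2(t)=\operatorname{sgn}\chi(t)$ for almost all small $t$. Since $\chi$ takes both signs arbitrarily soon, $Z_2$ would not be right-continuous at zero. So $J^*=\check J^*$ is not attained.

EXAMPLE 7.2 (*Exact lifts without a continuous selection*). Let $\mathcal Z=[-18,18]\times[-3,3]$ and $h(z)=(z_1-z_2^3+3z_2)^2$. Then $\Psi(w)=\{(w,x):x^3-3x=w\}$. The second coordinate of a continuous selection would take every value in $[-3,3]$, which would make $x^3-3x$ injective there. So no continuous selection exists. However, the sets

$$F(w)=\{(w,x)\in\Psi(w):x\ne\pm1\}$$

are finite and nonempty, and $F$ is l.s.c. by the inverse function theorem. By Theorem 5.1, every control of finite cost has an exact lift.

EXAMPLE 7.3 (*Convexity of the state space cannot be dropped*). Let

$$\mathcal Z=([-1,0]\times[-2,-1])\cup([0,1]\times[1,2]),\qquad h(z)=z_1^2/3.$$

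The RBCP is that of Example 7.1. For any admissible $Y$, the process $S=\operatorname{sgn}Z_2$ is a step process, and $|W|=SW$. So $|W|$ has continuous part $\int S(t-)\,d(\chi+U_1^c-U_2^c)$, and its jumps have size at most $\Delta U_1+\Delta U_2$.

On $[0,1]$, the function $\phi_1(x)=\phi(x)+\cosh(1-x)/\sinh1$ solves the same equation as $\phi$, and its derivative lies in $[-1,1]$. Itô's formula for $e^{-\alpha t}\phi_1(|W(t)|)$ gives

$$J^*\ge\phi_1(0)=\check J^*+\coth1.$$

EXAMPLE 7.4 (*Revenue from admissions*). Let $\mathcal Z=\mathbb R_+$, $R=(1,-1)$, $K=I$ and $v=(-1,2)'$. Admitting a unit earns 1, and ejecting a unit costs 2, so there is no arbitrage. Take the convex holding cost

$$h(z)=bz\log^a(e+z),\qquad a\ge0,\quad b\ge\alpha.$$

Then (15) holds and $H(r)=h(r^+)$. By Theorem 6.1, $\check J^*$ is always finite. If $a>1$, then $\bar J^*+\mathcal I=\check J^*$. If $a\le1$, then $\bar J^*=-\infty$, however large $b$ is. This includes linear holding costs.

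## APPENDIX

**A.1. Path estimates.**

PROOF OF LEMMA 4.1. Assume that $\partial\mathcal W\ne\varnothing$, and let

$$q(w)=\inf\{s>0:w-w^*\in s(\mathcal W-w^*)\}.$$

This function is convex and Lipschitz, with $q(w^*)=0$ and $q=1$ on $\partial\mathcal W$. For $0<\delta\le1/4$, mollify $q$ to a smooth convex function $q_\delta$ with the same Lipschitz bound and $|q_\delta-q|\le\delta$. The functions

$$f_\delta=q_\delta+\sqrt{\delta^2+(q_\delta-1)^2}$$

are smooth, convex, and Lipschitz uniformly in $\delta$.

For $w\in\partial\mathcal W$, convexity gives $\|\nabla q_\delta(w)\|\,\|w-w^*\|\ge q_\delta(w)-q_\delta(w^*)\ge1/2$. Hence

$$\operatorname{tr}\big(\Gamma\nabla^2f_\delta(w)\big)\ge\frac{\nabla q_\delta(w)'\,\Gamma\,\nabla q_\delta(w)}{3\delta}\ge\frac{\gamma}{12\,\delta\,\|w-w^*\|^2},$$

where $\gamma>0$ is the least eigenvalue of $\Gamma$.

Let $\tau$ be localizing, and apply Itô's formula to $f_\delta(V)$, using (8). The jump corrections are nonnegative by convexity, so

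$$E\int_0^\tau\operatorname{tr}\big(\Gamma\nabla^2f_\delta(V)\big)dt\le C$$

uniformly in $\delta$. The integrand is nonnegative and $V$ is bounded. Therefore $E\int_0^\tau1_{\partial\mathcal W}(W)\,dt\le C\delta$. Let $\delta\to0$, and then let $\tau\uparrow\infty$ through localizing times. $\square$

PROOF OF LEMMA 4.2. The function $f=\operatorname{dist}(\cdot,\mathcal C)$ is convex and has a continuous unit gradient off $\mathcal C$. Put $\varrho_0=0$ and, for $k\ge1$,

$$\sigma_k=\inf\{t\ge\varrho_{k-1}:f(V(t))>2a\},\qquad \varrho_k=\inf\{t\ge\sigma_k:f(V(t))<a\}.$$

Since $V$ is r.c.l.l. and constant after $\tau$, the number $N$ of indices $k\ge1$ with $\varrho_k<\infty$ is finite. Let $I^{\mathcal C,a}$ be $0$ on $\bigcup_k[\sigma_k,\varrho_k)$ and $1$ elsewhere. It takes the required values, and $|I^{\mathcal C,a}|_\infty\le2N+2$.

The predictable integrand

$$\nu=\sum_{k:\,\sigma_k<\infty}\nabla f(V(\sigma_k))\,1_{(\sigma_k,\varrho_k]}$$

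satisfies $\|\nu(t)\|\le1_{\{V(t-)\notin\mathcal C\}}$. With $V(\infty)=V(\tau)$, convexity gives

$$\int_{(0,\infty)}\nu'\,dV\le\sum_{k:\,\sigma_k<\infty}\big[f(V(\varrho_k))-f(V(\sigma_k))\big]\le-aN+f(V(\tau)).$$

The integral of $\nu$ against the martingale in (8) has mean zero. Taking expectations gives $aEN\le\eta(\mathcal C)$. $\square$

**A.2. Selections.** We use three published results.

*Measurable selection* ([4], Propositions 7.47 and 7.50, applied to the Borel function $g$ on the graph of $\Phi$). The function $\check g$ is universally measurable. For $b\in\mathbb R$ and $\delta>0$, there is a universally measurable $\varphi$ with $\varphi(w)\in\Phi(w)$ and $g(\varphi(w))\le(\check g(w)\vee b)+\delta$ for all $w\in\mathcal W$.

*Michael's theorem* ([10], Theorem 3.2″ and Propositions 1.4, 2.3 and 2.6). An l.s.c. map from a metric space to the nonempty closed convex subsets of $\mathbb R^m$ has a continuous selection. Any continuous selection over a closed subset extends to one over the whole space. Taking closed convex hulls preserves lower semicontinuity.

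*Semicontinuity of convex functions* ([13], Theorem 10.2). A finite convex function on an open convex set or on a polyhedron is upper semicontinuous there.

PROOF OF LEMMA 4.3. For each $z$, the function $w\mapsto\operatorname{dist}(z,\Phi(w))$ is finite and convex on $\mathcal W$. So $\Phi$ is l.s.c. on $\mathcal O$, and it has a continuous selection $s$ there. Let $\varphi$ be the measurable selection above.

Choose a continuous $\ell:\mathcal O\to\mathbb R_+$ with compact sublevel sets. Choose $a_0<0<a_1<\cdots$ tending to $\infty$ with $\mu(\ell=a_i)=0$. The sets $O_i=\{a_{i-1}<\ell<a_i\}$ are disjoint, relatively open and relatively compact in $\mathcal O$. They form a locally finite family and carry all of $\mu$.

The function $(g\circ s-b)^+$ is bounded on $O_i$. By Lusin's theorem there is a compact $E_i\subset O_i$ on which $\varphi$ is continuous and for which

$$\int_{O_i\setminus E_i}(g\circ s-b)^+d\mu\le\delta2^{-i}.$$

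Extend $\varphi|_{E_i}$ to a continuous selection $s_i$ of $\Phi$ on $\mathcal O$. Let $c_i$ bound $(g-b)^+$ on the convex hull of $s(O_i)\cup s_i(O_i)$. Choose a continuous $f_i:\mathcal O\to[0,1]$ that equals $1$ on $E_i$, vanishes off $O_i$, and satisfies

$$c_i\,\mu(\{f_i>0\}\setminus E_i)\le\delta2^{-i}.$$

Then $\psi=s+\sum_if_i(s_i-s)$ is a continuous selection of $\Phi$, and

$$\int\big(g\circ\psi-(\check g\vee b)\big)^+d\mu\le\delta(\mu(\mathcal O)+2).$$

Since $\delta$ was arbitrary, the lemma follows. $\square$

PROOF OF LEMMA 5.1. We begin with a covering argument. Let $S$ be an adapted process whose values and left limits lie in a subset $D$ of a Euclidean space. Let $\{O_i\}_{i\ge1}$ be a cover of $D$ by relatively open sets. We claim that there is an adapted integer-valued step process $\iota$ with $S(t)\in O_{\iota(t)}$ and $S(t-)\in O_{\iota(t-)}$.

The function

$$r(x)=\max_i2^{-i}\big(1\wedge\operatorname{dist}(x,D\setminus O_i)\big)$$

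is positive and continuous on $D$. Put $\sigma_0=0$ and

$$\sigma_{k+1}=\inf\{t>\sigma_k:\|S(t)-S(\sigma_k)\|>r(S(\sigma_k))/2\}.$$

On $[\sigma_k,\sigma_{k+1})$, let $\iota$ be the least index attaining the maximum that defines $r(S(\sigma_k))$. The two inclusions then hold. By right continuity, the $\sigma_k$ increase strictly while finite. If they had a finite limit $\sigma$, then $S(\sigma_k)\to S(\sigma-)\in D$. This would contradict $\|S(\sigma_{k+1})-S(\sigma_k)\|\ge r(S(\sigma_k))/2$. The claim is proved.

Now let $\{x_i\}$ be dense in $\mathbb R^m$, and put

$$D_k=\{(w,z)\in\mathcal W\times\mathbb R^m:\operatorname{dist}(z,F(w))<2^{-k}\}.$$

We construct adapted step processes $Z_k$ such that $(W,Z_k)$ and its left limits lie in $D_k$. For $k=0$, apply the claim to $W$ and the sets $\{w:\operatorname{dist}(x_i,F(w))<1\}$, and put $Z_0=x_\iota$. Given $Z_k$, apply it to $(W,Z_k)$ and the sets

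$$\{(w,z)\in D_k:\|z-x_i\|<2^{-k},\ \operatorname{dist}(x_i,F(w))<2^{-k-1}\},$$

and put $Z_{k+1}=x_\iota$. These sets cover $D_k$ because $\{x_i\}$ is dense, and they are relatively open because $F$ is l.s.c.

Since $\|Z_{k+1}-Z_k\|\le2^{-k}$, the $Z_k$ converge uniformly to an adapted r.c.l.l. process $Z$. The values of $F$ are closed, so $Z(t)\in F(W(t))$ for all $t$. $\square$
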